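\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\sc Proof.} }
\newcommand{\qed}{\hfill {\bf qed}\par\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf\emph{Step #1:}}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\BR}{{{\mathbb R}^3}}
\newcommand{\zz}{{\mathbb Z}_2}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\SSS}{{\mathscr S}}
\newcommand{\OO}{{\mathscr W}}
\newcommand{\ud}{U_{\rm d}}
\newcommand{\uo}{U_{\rm od}}
\newcommand{\half}{\frac12}
\newcommand{\ov}[1]{\overline{#1}}

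\title{\bf\large A Short Proof of the Feynman-Kac Formula for\\
Relativistic Schr\"odinger Operators with Spin 1/2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Feynman-Kac formula of Hiroshima, Ichinose and L\H{o}rinczi for relativistic Schr\"odinger
operators with spin $1/2$ is derived directly from the classical spinless formula. The average over
the spin process is a Dyson series, which is summed by one heat kernel estimate. Bounded magnetic
fields, unbounded fields and fields with zeros are thereby treated at once, with no approximation of
the field. For small mass the path integral may fail to converge absolutely, and the formula is shown
to remain true as an improper integral.
\end{abstract}

\section{Introduction}
In \cite{HIL13} Hiroshima, Ichinose and L\H{o}rinczi obtained a path integral for the semigroup of
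\begin{equation}\label{op}
H+V=\sqrt{(p-a)^2-\sigma\cdot b+m^2}-m+V .
\end{equation}
The vector potential $a$ is locally square integrable with locally integrable divergence, the
magnetic field $b$ is relatively bounded with respect to $-\Delta$, and $V$ has relative bound less
than 1 with respect to $\sqrt{-\Delta+m^2}$. Their main theorem \cite[Theorem 3.6]{HIL13} states that
\eqref{op} is self-adjoint on $D(H)$ and expresses $e^{-t(H+V)}$ through a Brownian motion, a Poisson
process and a subordinator. It is extended to fields with zeros in \cite[Theorem 3.8]{HIL13}, and then
applied to the fall-off of bound states, which we do not discuss. Formulae of this kind originate in
\cite{ALS83,ARS91} and were developed in \cite{HL08,HIL12}; see also \cite{LHB20}, and \cite{Sak26}
for a recent application.

The proof in \cite{HIL13} takes as its input the relativistic formula with spin for bounded fields,
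one of the main results of \cite{HIL12}. It reaches unbounded fields by truncation, and general $V$ by
the Trotter formula, a mollification and two monotone limits of forms. For fields with zeros the spin
interaction is regularized, and the steps for $V$ are repeated.

Our aim is to prove both theorems by a shorter route. The only Feynman-Kac formula we quote is the
classical one for $h_0=\half(p-a)^2$, which involves no spin, subordinator or external potential. The
key point is that in three dimensions the hypothesis on $b$ implies
$$
\|\,|b|\,e^{-sh_0}\|\leq C(1+s^{-3/4}).
$$
This is integrable at $s=0$, so the Dyson series in $\sigma\cdot b$ converges in norm even when $b$ is
unbounded. The expectation over the Poisson process is this same series, whether or not $b$ has zeros.
The estimate also yields self-adjointness. A second use of the Dyson series adds any bounded
measurable $V$, and one truncation of $V$ finishes the proof.

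The tools themselves are known. Proving a Feynman-Kac formula by expanding the exponential goes back
to Kac \cite{Kac49}. Lemma \ref{dyson} is the Dyson-Phillips expansion \cite[Chapter XIII]{HP57}, and
truncation with a positive majorant is a standard argument \cite{Sim05}. For continuous matrix
functions, Lemma \ref{poisson} is contained in \cite[Proposition 1.9]{Gau23}, where it is combined
with Brownian motion for operators on the line; a single spin is treated by Duhamel's formula in
\cite[Appendix B]{LRRS21}. Feynman-Kac formulae with singular matrix potentials on vector bundles
are proved in \cite{Gun12}. We include proofs of all our lemmas.

One point in the statement needs care. The proof in \cite{HIL13} uses a comparison operator
$H_{b_0}$, and so presupposes that $m$ is large enough for this second square root to be defined. For
smaller $m$ the path integral can fail to exist as a Lebesgue integral although $H$ is defined
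(Remark \ref{example}). We cover these masses too, by cutting off the large jumps of the subordinator.
This cutoff is not needed when $H_{b_0}$ is defined.

Section 2 contains the definitions, the operator estimates and the stochastic processes. Spin is added
in Section 3.1 and the external potential in Section 3.2. The main theorem is stated and proved in
Section 3.3.

\section{Relativistic Schr\"odinger operator with spin $1/2$}
\subsection{Definitions}
All of $a=(a_1,a_2,a_3)$, $b=(b_1,b_2,b_3)$ and $V$ are real measurable functions on $\BR$. No
relation between $a$ and $b$ is required.

\begin{assumption}[\textbf{Vector potential}]\label{A}
$a\in (L^2_{\rm loc}(\BR))^3$ and $\nabla\cdot a\in L^1_{\rm loc}(\BR)$.
\end{assumption}
\begin{assumption}[\textbf{Magnetic field}]\label{B}
$\sup_{y\in\BR}\int_{y+[0,1]^3}|b(x)|^2dx<\infty$.
\end{assumption}
\begin{assumption}[\textbf{External potential}]\label{V}
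$V$ is $\sqrt{-\Delta+m^2}$-bounded with relative bound less than $1$.
\end{assumption}
These are in force throughout. In \cite{HIL13} the field satisfies
$\|b_\mu f\|\leq\kappa_\mu\|\Delta f\|+\kappa_\mu'\|f\|$. This implies Assumption \ref{B}: take for $f$
the translates of one function in $C_0^\infty(\BR)$ that equals 1 on $[0,1]^3$.

Let $p=-i\nabla$, and let $h_0$ be the self-adjoint operator of the closed form $\half\|(p-a)f\|^2$ on
its maximal domain. With $\zz=\{-1,1\}$ we identify $L^2(\BR\times\zz)$ and $L^2(\BR;\CC^2)$, where
$h_0$ acts on each component. The spin interaction $U(x)=-\half\sigma\cdot b(x)$ is the Hermitian matrix
of norm $|b(x)|/2$ with entries
\begin{align*}
U(x)_{\theta,\theta}&=\ud(x,\theta)=-\tfrac12\theta b_3(x),\\
U(x)_{\theta,-\theta}&=\uo(x,-\theta)=-\tfrac12(b_1(x)-i\theta b_2(x)).
\end{align*}
We write $W=|\uo|=\half\sqrt{b_1^2+b_2^2}$. We shall see that $h=h_0+U$ is self-adjoint on $D(h_0)$ and
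bounded below. For $m\geq0$ such that $2h+m^2\geq0$, put
$$
H=\Psi(h),\qquad \Psi(u)=\sqrt{2u+m^2}-m .
$$
Replacing $(a,b)$ by $(0,b_0)$, where $b_0=(2W,0,b_3)$, gives an operator $h_{b_0}$. If
$2h_{b_0}+m^2\geq0$, we put $H_{b_0}=\Psi(h_{b_0})$. Since $|b_0|=|b|$, the pair $(0,b_0)$ satisfies our
assumptions, and every result on $h$ applies to $h_{b_0}$.

\subsection{Dyson series and relative bounds}
Let $(B_t)_{t\geq0}$ be Brownian motion in $\BR$, with expectation $\EE_P^x$ when started from $x$. We
use the Feynman-Kac-It\^o formula
\begin{equation}\label{fki}
(f,e^{-th_0}g)=\int_\BR dx\,\EE_P^x\Big[\ov{f(B_0)}g(B_t)e^{-i\int_0^ta(B_s)\circ dB_s}\Big],
\qquad f,g\in L^2(\BR),
\end{equation}
where $\int_0^ta(B_s)\circ dB_s=\int_0^ta(B_s)\cdot dB_s+\half\int_0^t\nabla\cdot a(B_s)ds$. It holds
under Assumption \ref{A}; see \cite[Theorem 15.5]{Sim05} for $\nabla\cdot a=0$, and
\cite[Proposition 3.7]{HIL12} in general.

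\begin{lemma}\label{heat}
There is a constant $C$ such that $\|\,|b|\,e^{-sh_0}\|\leq C(1+s^{-3/4})$ for all $s>0$.
\end{lemma}
\proof
Let $\Pi_s(x)=(2\pi s)^{-3/2}e^{-|x|^2/2s}$. By \eqref{fki} and the Schwarz inequality,
$|e^{-sh_0}g|^2\leq\Pi_s*|g|^2$. Hence
$$
\|\,|b|\,e^{-sh_0}g\|^2\leq\|\Pi_s*|b|^2\|_\infty\|g\|^2 .
$$
The suprema of $\Pi_s$ over the unit lattice cubes have sum at most $(1+2(2\pi s)^{-1/2})^3$, by
comparison of a sum with an integral in each coordinate. Now use Assumption \ref{B} on each cube.
\qed

Write $\Sigma_n(t)=\{0<s_1<\dots<s_n<t\}$. Integrals of operators are taken in the strong sense.

\begin{lemma}\label{dyson}
Let $A$ and $Q$ be self-adjoint, with $A$ bounded below. Suppose that $\|Qe^{-sA}\|\leq k(s)$, where
$\varepsilon_\lambda=\int_0^\infty e^{-\lambda s}k(s)ds$ is finite for large $\lambda$. Then $Q$ has
relative bound zero with respect to $A$. Moreover, with $D_0(t)=e^{-tA}$ and
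$$
D_n(t)=\int_{\Sigma_n(t)}e^{-s_1A}Qe^{-(s_2-s_1)A}\cdots Qe^{-(t-s_n)A}\,ds ,
$$
we have $\sum_n\|D_n(t)\|<\infty$ and $e^{-t(A+Q)}=\sum_{n\geq0}(-1)^nD_n(t)$.
\end{lemma}
\proof
Since $Q$ is closed, $\|Q(A+\lambda)^{-1}\|\leq\varepsilon_\lambda\to0$ as $\lambda\to\infty$. This is
the first claim, and $A+Q$ is self-adjoint and bounded below by the Kato-Rellich theorem. Fix $\lambda$
with $\varepsilon_\lambda<1$ and $A,\,A+Q\geq-\lambda$. With $s_{n+1}=t$, the integrand of $D_n(t)$ has
norm at most
$$
e^{\lambda t}\prod_{j=1}^ne^{-\lambda(s_{j+1}-s_j)}k(s_{j+1}-s_j),
$$
so $\|D_n(t)\|\leq e^{\lambda t}\varepsilon_\lambda^n$. Now iterate Duhamel's formula
$$
e^{-t(A+Q)}=e^{-tA}-\int_0^te^{-s(A+Q)}Qe^{-(t-s)A}ds .
$$
The remainder after $n$ terms is $(-1)^nD_n(t)$ with its first factor replaced by $e^{-s_1(A+Q)}$. It
obeys the same bound, and so tends to zero.
\qed

By Lemma \ref{heat} this applies to $A=h_0$ and $Q=U$. In particular, $h$ is self-adjoint on $D(h_0)$
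and bounded below.

\begin{lemma}\label{relative}
Let $\Phi$ be a real Borel function such that $\Phi(u)-\sqrt{2|u|}$ is bounded on the spectrum of $h$.
Then $V$ is $\Phi(h)$-bounded with relative bound less than $1$.
\end{lemma}
\proof
By Assumption \ref{V} there are $\kappa<1$ and $C$ with
$\|V\varphi\|^2\leq\kappa\|\nabla\varphi\|^2+C\|\varphi\|^2$ on $H^1(\BR)$. Let $f\in D(h_0)$. The
diamagnetic inequality \cite[Theorem 7.21]{LL01} states that, for each spin component, $|f|\in H^1(\BR)$
and $|\nabla|f||\leq|(p-a)f|$. Thus
$$
\|Vf\|^2\leq\kappa(f,2h_0f)+C\|f\|^2 .
$$
Take $\kappa<\kappa'<1$. As $U$ has relative bound zero,
$\kappa'h-\kappa h_0=(\kappa'-\kappa)h_0+\kappa'U$ is bounded below. Therefore
$\|Vf\|^2\leq\kappa'\|\,|2h|^{1/2}f\|^2+C'\|f\|^2$ on $D(h)$. This extends to $D(|h|^{1/2})$ since $D(h)$
is a core and $V$ is closed. Finally, $\Phi(h)-|2h|^{1/2}$ is bounded.
\qed

\subsection{Stochastic processes}
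Let $(N_t)_{t\geq0}$ be a Poisson process of intensity 1 started from $\alpha\in\{0,1\}$, with
expectation $\EE_\mu^\alpha$. Let $(T_t)_{t\geq0}$ be the subordinator with
$\EE_\nu^0[e^{-uT_t}]=e^{-t\Psi(u)}$ for $u\geq0$. The processes $B$, $N$, $T$ are independent. Put
$$
\theta_t=(-1)^{N_t},\qquad X_t=(B_t,\theta_t),\qquad q_t=X_{T_t},
$$
and, with $\EE_M^{x,\alpha,0}=\EE_P^x\EE_\mu^\alpha\EE_\nu^0$, abbreviate
$$
\II[F]=\sum_{\alpha=0,1}\int_\BR dx\,\EE_M^{x,\alpha,0}[F].
$$
For functions of the paths, ``integrable'' and ``a.e.'' refer to this $\sigma$-finite measure. Under it,
$X_t$ and $q_t$ are distributed by Lebesgue measure times counting measure. As paths are locally bounded,
it follows that $\int_0^t|F(B_s)|ds$ and $\int_0^t|F(B_{T_s})|ds$ are finite a.e.\ for every
$F\in L^1_{\rm loc}(\BR)$. This applies to $|a|^2$, $\nabla\cdot a$, $|b|$ and $V$.

Let $Y$ be $X$ or $q$. For $X$, the past at time $s$ and the shift by $s$ have their usual meaning. For
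$q$, the past consists of $T$ up to time $s$ and $X$ up to time $T_s$, and the shift replaces $(X,T)$ by
$(X_{T_s+\cdot},T_{s+\cdot}-T_s)$. Given the past, the shifted paths have the original law started from
$Y_s$. For $q$ this is seen by first fixing $T$, and then using that its increments are independent and
stationary. An adapted process $(Z_t)_{t\geq0}$ is \emph{multiplicative} if $Z_{s+t}=Z_sZ_t'$ a.e.,
where $Z'$ is $Z$ evaluated on the paths shifted by $s$.

\begin{definition}
{\rm A multiplicative process $Z$ \emph{represents} a self-adjoint operator $A$, bounded below, if for
all $f,g\in L^2(\BR\times\zz)$ and $t\geq0$ the function $\ov{f(Y_0)}g(Y_t)Z_t$ is integrable and has
integral $(f,e^{-tA}g)$.}
\end{definition}
In this case $(e^{-tA}g)(y)$ is, for a.e.\ $y$, the expectation of $Z_tg(Y_t)$ when $Y_0=y$. Conditioning
successively at the times $s_n>\dots>s_1$ gives, for bounded $F_j$,
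\begin{equation}\label{moment}
\II\Big[\ov{f(Y_0)}g(Y_t)Z_t\prod_{j=1}^nF_j(Y_{s_j})\Big]
=\big(f,e^{-s_1A}F_1e^{-(s_2-s_1)A}\cdots F_ne^{-(t-s_n)A}g\big).
\end{equation}

\section{Feynman-Kac-type representations}
\subsection{Non-relativistic operator with spin}
Below, $\prod_{\tau\leq r}$ is the product over the jump times of $N$ in $(0,r]$. We first compute the
average over the spin along a fixed path.

\begin{lemma}\label{poisson}
Let $u$ be an integrable function on $[0,r]$ with values in the complex matrices indexed by $\zz$, and
let $v\in\CC^2$. Then
\begin{multline*}
\EE_\mu^\alpha\Big[e^re^{\int_0^ru(s)_{\theta_s,\theta_s}ds}
\Big(\prod_{\tau\leq r}u(\tau)_{\theta_{\tau-},\theta_\tau}\Big)v_{\theta_r}\Big]\\
=\sum_{n\geq0}\int_{\Sigma_n(r)}\big(u(s_1)\cdots u(s_n)v\big)_{(-1)^\alpha}\,ds .
\end{multline*}
\end{lemma}
\proof
Split $u=u_{\rm d}+u_{\rm od}$ into its diagonal and off-diagonal parts, and put
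$G(s,s')=\exp\int_s^{s'}u_{\rm d}$. On the event that $N$ jumps exactly $k$ times in $(0,r]$, the jump
times have distribution $e^{-r}d\tau$ on $\Sigma_k(r)$. Since $G$ preserves the spin index and
$u_{\rm od}$ reverses it, the left hand side is the component $(-1)^\alpha$ of
$$
\sum_{k\geq0}\int_{\Sigma_k(r)}G(0,\tau_1)u_{\rm od}(\tau_1)G(\tau_1,\tau_2)\cdots
u_{\rm od}(\tau_k)G(\tau_k,r)v\,d\tau .
$$
Diagonal matrices commute, so
$G(s,s')=\sum_j\int_{s<s_1<\dots<s_j<s'}u_{\rm d}(s_1)\cdots u_{\rm d}(s_j)$. Inserting this produces
each time-ordered word in $u_{\rm d}$ and $u_{\rm od}$ exactly once, as does multiplying out the right
hand side. The rearrangement is allowed because the norms of the terms add up to at most
$|v|\exp\int_0^r(\|u_{\rm d}\|+\|u_{\rm od}\|)$.
\qed

Define a multiplicative process for $X$ by
\begin{equation}\label{K}
K_r=e^r\,e^{-i\int_0^ra(B_s)\circ dB_s}\,e^{-\int_0^r\ud(B_s,\theta_s)ds}
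\prod_{\tau\leq r}\big(-\uo(B_\tau,-\theta_{\tau-})\big).
\end{equation}
Its factors are allowed to vanish. Note that $|K|$ is the process \eqref{K} of the pair $(0,b_0)$.

\begin{proposition}[\textbf{Feynman-Kac formula: non-relativistic case}]\label{spin}
The process $K$ represents $h$, and $|K|$ represents $h_{b_0}$.
\end{proposition}
\proof
View $f$ and $g$ as $\CC^2$-valued. For a.e.\ Brownian path, Lemma \ref{poisson} with $u(s)=-U(B_s)$ and
$v=g(B_r)$ gives
\begin{multline}\label{path}
\sum_{\alpha=0,1}\EE_\mu^\alpha\big[\ov{f(X_0)}g(X_r)K_r\big]\\
=\sum_{n\geq0}(-1)^n\int_{\Sigma_n(r)}e^{-i\int_0^ra\circ dB}
\big\langle f(B_0),U(B_{s_1})\cdots U(B_{s_n})g(B_r)\big\rangle_{\CC^2}\,ds .
\end{multline}
We may apply $\int dx\,\EE_P^x$ term by term. Indeed, replace $f$, $g$ and $U$ by their pointwise norms
and drop the phase. By the Markov property, the $n$th term then has integral at most
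$\|f\|\|g\|\|D_n(r)\|$, with $D_n$ formed from $A=-\half\Delta$ and $Q=|b|/2$. These bounds are summable
by Lemmas \ref{heat} and \ref{dyson}.

Now condition at $s_n,\dots,s_1$ and use \eqref{fki} at each step; by Lemma \ref{heat} the functions
that arise are in $L^2$. The $n$th term of \eqref{path} integrates to $(-1)^n(f,D_n(r)g)$, with $D_n$
formed from $A=h_0$ and $Q=U$. By Lemma \ref{dyson} the sum is $(f,e^{-rh}g)$.

This evaluates the iterated integral. For $(0,b_0)$ and the functions $|f(x,\theta)|$, $|g(x,\theta)|$
it reads
$$
\II\big[|f(X_0)g(X_r)K_r|\big]=(|f|,e^{-rh_{b_0}}|g|)<\infty ,
$$
which is the required integrability. Thus $K$ represents $h$, and the second claim is the case $(0,b_0)$.
\qed

\subsection{External potential}
Put $\SSS_V=-\int_0^tV(B_{T_s})ds$.

\begin{lemma}\label{potential}
Let $Z$ be multiplicative for $q$. Suppose that $Z$ represents $A$, that $|Z|$ represents $\widehat A$,
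and that $V$ has relative bound less than $1$ with respect to both operators. Then $Ze^{\SSS_V}$
represents $A+V$.
\end{lemma}
\proof
If $V$ is bounded, the series
$$
e^{\SSS_V}=\sum_{n\geq0}(-1)^n\int_{\Sigma_n(t)}V(B_{T_{s_1}})\cdots V(B_{T_{s_n}})\,ds
$$
converges uniformly in the path. The claim then follows from \eqref{moment} and Lemma \ref{dyson} with
$Q=V$.

In general let $V_n=V1_{\{|V|\leq n\}}$. Since $|V_n|\leq|V|$, the Kato-Rellich theorem gives a common
lower bound for the operators $A+V_n$. They converge to $A+V$ on the common domain $D(A)$, so their
semigroups converge strongly \cite[Theorems VIII.25(a), VIII.20(b)]{RS80}. Hence
\begin{equation}\label{limit}
(f,e^{-t(A+V)}g)=\lim_{n\to\infty}\II\big[\ov{f(q_0)}g(q_t)Z_te^{\SSS_{V_n}}\big].
\end{equation}
Apply \eqref{limit} to $|Z|$, $\widehat A$, $-|V|$, $|f|$ and $|g|$. By monotone convergence,
$|f(q_0)g(q_t)Z_t|e^{\SSS_{-|V|}}$ is integrable. This function dominates the integrands in
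\eqref{limit}, so the limit can be taken inside.
\qed

\subsection{Relativistic operator with spin}
As in \cite{HIL13}, let $\SSS=\SSS_V+\SSS_{\rm A}+\SSS_{\rm S}$, where
\begin{align*}
\SSS_{\rm A}&=-i\int_0^{T_t}a(B_s)\circ dB_s,\\
\SSS_{\rm S}&=-\int_0^{T_t}\ud(B_s,\theta_s)ds+\int_0^{T_t+}\log\big(-\uo(B_s,-\theta_{s-})\big)dN_s .
\end{align*}
The last integral is the sum over the jump times $\tau\leq T_t$ of $N$. It is finite precisely on the set
$\OO$ of paths with $W(B_\tau)\neq0$ at all these times. For any branch of the logarithm,
\begin{equation}\label{same}
e^{T_t}e^{\SSS}1_{\OO}=K_{T_t}e^{\SSS_V}.
\end{equation}
Let $J_t$ be the size of the largest jump of $T$ up to time $t$.

\begin{theorem}[\textbf{Feynman-Kac formula: relativistic case}]\label{main}
Let Assumptions \ref{A}--\ref{V} hold, and let $2h+m^2\geq0$. Then $H+V$ is bounded below and
self-adjoint on $D(H)$. For $f,g\in L^2(\BR\times\zz)$ and $t\geq0$,
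\begin{equation}\label{MAIN}
(f,e^{-t(H+V)}g)=\sum_{\alpha=0,1}\int_\BR dx\,
\EE_M^{x,\alpha,0}\Big[e^{T_t}\ov{f(q_0)}g(q_t)e^{\SSS}1_{\OO}\Big].
\end{equation}
More precisely:
\begin{enumerate}
\item[(1)] If $2h_{b_0}+m^2\geq0$, the integral converges absolutely and \eqref{MAIN} holds.
\item[(2)] In all cases the integral over $\{J_t\leq R\}$ converges absolutely for $0<R<\infty$, and
tends to the left hand side as $R\to\infty$. In particular, \eqref{MAIN} holds whenever its right hand
side exists as a Lebesgue integral.
\item[(3)] The factor $1_{\OO}$ can be omitted if
\begin{equation}\label{log}
\EE_P^x\EE_\nu^0\Big[\int_0^{T_t}|\log W(B_s)|ds\Big]<\infty\quad\mbox{for a.e.\ }x\in\BR .
\end{equation}
\end{enumerate}
\end{theorem}
Formula \eqref{MAIN} is that of \cite[Theorem 3.8]{HIL13}, and with (3) it is that of
\cite[Theorem 3.6]{HIL13}.

\medskip
\proof
The first assertion follows from Lemma \ref{relative} with $\Phi=\Psi$ and the Kato-Rellich theorem.

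\step{1} Proof of (1). For $u\geq-m^2/2$ we have
$$
\Psi(u)=\int_0^\infty(1-e^{-ur})\rho(dr),\qquad \rho(dr)=(2\pi r^3)^{-1/2}e^{-m^2r/2}dr .
$$
Thus $T_t$ is the sum of its jumps, whose sizes form a Poisson point process of intensity $t\rho$. By
Campbell's theorem \cite[Section 3.2]{Kin93}, $\EE_\nu^0[e^{-uT_t}]=e^{-t\Psi(u)}$ for all $u\geq-m^2/2$.
Conditioning on $T$, and using Proposition \ref{spin} and the spectral theorem, we get
\begin{equation}\label{sub}
\II\big[\ov{f(q_0)}g(q_t)K_{T_t}\big]=\EE_\nu^0\big[(f,e^{-T_th}g)\big]=(f,e^{-t\Psi(h)}g).
\end{equation}
Here Fubini's theorem is justified by the same computation for $|f|$, $|g|$, $|K|$ and $h_{b_0}$, in
which the integrand is non-negative. So the multiplicative process $Z_t=K_{T_t}$ represents $H$, and
$|Z|$ represents $H_{b_0}$. Lemmas \ref{relative} and \ref{potential} and \eqref{same} give (1).

\step{2} Proof of (2). The jumps larger than $R$ are independent of the others, and are absent up to time
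$t$ with probability $e^{-t\rho((R,\infty))}$. Campbell's theorem therefore gives, for \emph{every} real
$u$,
$$
\EE_\nu^0\big[1_{\{J_t\leq R\}}e^{-uT_t}\big]=e^{-t\Psi_R(u)},\qquad
\Psi_R(u)=\int_0^\infty\big(1-1_{\{r\leq R\}}e^{-ur}\big)\rho(dr).
$$
The function $\Psi_R$ is continuous and increasing on $\RR$, and
\begin{equation}\label{close}
0\leq\Psi_R(u)-\Psi(u)=\int_R^\infty e^{-ur}\rho(dr)\leq\sqrt{2/(\pi R)},\qquad u\geq-m^2/2 .
\end{equation}
In particular, $\Psi_R(u)-\sqrt{2|u|}$ is bounded on every half-line $[c,\infty)$. The process
$Z_t=1_{\{J_t\leq R\}}K_{T_t}$ is multiplicative. Inserting the indicator in \eqref{sub} shows that $Z$
represents $\Psi_R(h)$ and $|Z|$ represents $\Psi_R(h_{b_0})$. By Lemmas \ref{relative} and
\ref{potential}, the integral over $\{J_t\leq R\}$ converges absolutely and equals
$(f,e^{-t(\Psi_R(h)+V)}g)$. By \eqref{close}, $\|\Psi_R(h)-H\|\to0$, so Duhamel's formula shows that
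this tends to $(f,e^{-t(H+V)}g)$. The last claim of (2) follows by dominated convergence, since
$J_t<\infty$.

\step{3} Proof of (3). By \eqref{log}, the set $\{s\leq T_t\,|\,W(B_s)=0\}$ has Lebesgue measure zero for
a.e.\ $x$ and a.e.\ path of $(B,T)$. The independent process $N$ almost surely has no jump in this set.
Hence $1_{\OO}=1$ a.e.
\qed

We also recover \cite[Corollary 3.9]{HIL13}.

\begin{corollary}[\textbf{Energy comparison inequality}]
In case (1) of Theorem \ref{main},
$$
|(f,e^{-t(H+V)}g)|\leq(|f|,e^{-t(H_{b_0}+V)}|g|),
$$
and $\inf{\rm Spec}(H_{b_0}+V)\leq\inf{\rm Spec}(H+V)$.
\end{corollary}
\proof
The modulus of the integrand in \eqref{MAIN} is the integrand for $(0,b_0)$, $|f|$ and $|g|$. This gives
the first inequality, and the second follows by comparing the norms of the semigroups.
\qed

\begin{remark}\label{example}
{\rm
Absolute convergence can fail outside case (1), even under \eqref{log}. Take $V=0$, $a=(0,-x_3,x_2)$ and
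$b=\nabla\times a=(2,0,0)$. Then $2h=(\sigma\cdot(p-a))^2\geq0$, so $H$ is defined for all $m\geq0$.
Since $W=1$ and $b_3=0$, condition \eqref{log} holds and $|K_r|=e^r$. For
$f(x,\theta)=g(x,\theta)=e^{-|x|^2/2}$ and $t>0$, the modulus of the integrand in \eqref{MAIN} has
integral
$$
\EE_\nu^0\big[e^{T_t}(f,e^{T_t\Delta/2}f)\big]=c\,\EE_\nu^0\big[e^{T_t}(2+T_t)^{-3/2}\big],\qquad c>0 .
$$
The density of $T_t$ is $t(2\pi r^3)^{-1/2}e^{mt-(t^2/r+m^2r)/2}$, so this is infinite when $m^2<2$.
For such masses \eqref{MAIN} cannot be read as a Lebesgue integral, but it holds in the sense of (2).
}
\end{remark}

\begin{thebibliography}{LRRS21}
\bibitem[ALS83]{ALS83}
De Angelis, G.F., Jona-Lasinio, G. and Sirugue, M.: Probabilistic solution of Pauli type equations,
\emph{J. Phys. A} {\bf 16} (1983), 2433--2444.

\bibitem[ARS91]{ARS91}
De Angelis, G.F., Rinaldi, A. and Serva, M.: Imaginary-time path integral for a relativistic spin-(1/2)
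particle in a magnetic field, \emph{Europhys. Lett.} {\bf 14} (1991), 95--100.

\bibitem[Gau23]{Gau23}
Gaudreau Lamarre, P.Y.: Probabilistic representations of ordered exponentials: vector-valued
Schr\"odinger semigroups and the combinatorics of Anderson localization, arXiv:2311.08564.

\bibitem[G\"un12]{Gun12}
G\"uneysu, B.: On generalized Schr\"odinger semigroups, \emph{J. Funct. Anal.} {\bf 262} (2012),
4639--4674.

\bibitem[HP57]{HP57}
Hille, E. and Phillips, R.S.: \emph{Functional Analysis and Semi-Groups}, AMS, 1957.

\bibitem[HIL12]{HIL12}
Hiroshima, F., Ichinose, T. and L\H{o}rinczi, J.: Path integral representation for Schr\"odinger
operators with Bernstein functions of the Laplacian, \emph{Rev. Math. Phys.} {\bf 24} (2012), 1250013.
Numbering as in arXiv:0906.0103.

\bibitem[HIL13]{HIL13}
Hiroshima, F., Ichinose, T. and L\H{o}rinczi, J.: Probabilistic representation and fall-off of bound
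states of relativistic Schr\"odinger operators with spin 1/2, \emph{Publ. Res. Inst. Math. Sci.}
{\bf 49} (2013), 189--214. Our references are to the version arXiv:1109.5829.

\bibitem[HL08]{HL08}
Hiroshima, F. and L\H{o}rinczi, J.: Functional integral representations of the Pauli-Fierz model with
spin 1/2, \emph{J. Funct. Anal.} {\bf 254} (2008), 2127--2185.

\bibitem[Kac49]{Kac49}
Kac, M.: On distributions of certain Wiener functionals, \emph{Trans. Amer. Math. Soc.} {\bf 65} (1949),
1--13.

\bibitem[Kin93]{Kin93}
Kingman, J.F.C.: \emph{Poisson Processes}, Oxford University Press, 1993.

\bibitem[LRRS21]{LRRS21}
Leschke, H., Rothlauf, S., Ruder, R. and Spitzer, W.: The free energy of a quantum
Sherrington-Kirkpatrick spin-glass model for weak disorder, \emph{J. Stat. Phys.} {\bf 182} (2021), 55;
arXiv:1912.06633.

\bibitem[LL01]{LL01}
Lieb, E.H. and Loss, M.: \emph{Analysis}, 2nd ed., AMS, 2001.

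\bibitem[LHB20]{LHB20}
L\H{o}rinczi, J., Hiroshima, F. and Betz, V.: \emph{Feynman-Kac-Type Theorems and Gibbs Measures on Path
Space}, Vol.~1, 2nd ed., De Gruyter, 2020.

\bibitem[RS80]{RS80}
Reed, M. and Simon, B.: \emph{Methods of Modern Mathematical Physics I}, revised ed., Academic Press,
1980.

\bibitem[Sak26]{Sak26}
Sakamoto, S.: Non-relativistic limit of generalized relativistic Pauli operators by Feynman-Kac
formulae, arXiv:2605.06099.

\bibitem[Sim05]{Sim05}
Simon, B.: \emph{Functional Integration and Quantum Physics}, 2nd ed., AMS Chelsea, 2005.
\end{thebibliography}

\end{document}
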